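\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\supp}{{\rm supp}}
\newcommand{\ddc}{dd^c}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Hc}{\mathcal{H}}

\title{Wedge products with positive $\ddc$-closed currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We define $\ddc u\wedge T$ for every positive $\ddc$-closed current $T$ and
every locally bounded psh function $u$ on a complex manifold, solving a problem
of Dinh and Sibony. For unbounded $u$ we give two sufficient conditions and
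prove that both are sharp. We also show that iterated products need not commute.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction} \label{section_introduction}

Let $X$ be a complex manifold of dimension $k$, let $T$ be a positive current of
bidimension $(q,q)$ on $X$, $q\geq 1$, and let $u$ be a psh function. When $T$
is closed and $u$ is locally integrable with respect to $T$, one sets
$\ddc u\wedge T:=\ddc(uT)$, see \cite{BedfordTaylor, Demailly}. This paper
deals with the same product when $T$ is only $\ddc$-closed. The formula is then
false even for smooth $u$: the correction terms involve $dT$, which is not
assumed to have order zero.

Positive $\ddc$-closed currents appear in situations where closed currents may
not exist. This is the case for foliations \cite{FornaessSibony2}, for
polynomial hulls \cite{DuvalSibony} and in non-K\"ahler geometry
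\cite{HarveyLawson}. In order to intersect them with a hypersurface, or with the
curvature of a singular metric, one needs the above product for non-smooth $u$.
We say that $\ddc u\wedge T$ is {\it well defined} if there is a current, denoted
by this symbol, such that $\ddc u_n\wedge T\to\ddc u\wedge T$ on any open set on
which smooth psh functions $u_n$ decrease to $u$.

In \cite{DinhSibony1}, Dinh and Sibony constructed the product on compact
K\"ahler manifolds when the potential is continuous, and when it is bounded and
$T$ has bidegree $(1,1)$. For a current given only on an open set, they treated
the case where $dT$ has order zero and left the general problem open
\cite[Remarks 5.4]{DinhSibony1}. Their local Chern-Levine-Nirenberg inequalities
\cite{DinhSibony2} bound the mass of $\ddc u_n\wedge T$ when $u$ is bounded.
These inequalities are enough to pass to uniform limits, that is, to reach
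continuous $u$.

Let $L(u)$ denote the closed set of points near which $u$ is unbounded, and
$\Hc^s$ the $s$-dimensional Hausdorff measure. Alessandrini-Bassanelli
\cite{AlessandriniBassanelli} defined the product when $u$ is smooth outside an
analytic set of dimension less than $q$. Al Abdulaali considered currents with
$\ddc T\geq0$ and functions of class $\mathcal C^1$ outside $L(u)$. He assumes
either that $L(u)$ has locally finite $\Hc^{2q-2}$ measure, or that $u\,d^cT$
exists and condition (b) below holds, see \cite{AlAbdulaali} and the references
therein. His result for general bounded $u$ again requires $dT$ to have order
zero. For another approach to intersection, through tangent currents, see
\cite{Tangent}.

The following theorem needs no hypothesis on $dT$ and no regularity of $u$.
We write $\|S\|$ for the mass measure of a current $S$ of order zero. A
{\it weight} is a continuous non-decreasing function
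$\Phi:[0,\infty)\to[1,\infty)$.

\begin{theorem} \label{th_main}
Let $T$ be a positive current of bidimension $(q,q)$ on a complex manifold,
such that $\ddc T$ has order zero. Let $u$ be a psh function, locally integrable
with respect to $\|\ddc T\|$. Assume one of the following conditions:
\begin{enumerate}
\item[{\rm (a)}] $\Phi(|u|)$ is locally integrable with respect to $\|T\|$, for
some weight $\Phi$ with $\int_0^\infty dt/\Phi(t)<\infty$;
\item[{\rm (b)}] $\Hc^{2q-1}\big(L(u)\cap\supp(T)\big)=0$.
\end{enumerate}
Then $\ddc u\wedge T$ is well defined and positive, and it is $\ddc$-closed if
$T$ is. Moreover, $\ddc u_n\wedge T\to\ddc u\wedge T$ for every sequence of psh
functions $u_n$, smooth or not, which decreases to $u$.
\end{theorem}

All the hypotheses on $u$ hold when $u$ is locally bounded. So we obtain, in
every bidegree and without a K\"ahler metric:

\begin{corollary} \label{cor_main}
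Let $S$ be a positive closed $(1,1)$-current with bounded local potentials and
$T$ a positive $\ddc$-closed current on a compact complex manifold. Then
$S\wedge T$ is a well defined positive $\ddc$-closed current. Its Aeppli class is
the product of the Bott-Chern class of $S$ and the Aeppli class of $T$.
\end{corollary}

Condition (a) holds if $u$ is locally in $L(\log L)^{1+\epsilon}$ for $\|T\|$
and some $\epsilon>0$, whereas $L^1$ suffices for closed currents. Condition (b)
is the one used by Demailly for closed currents \cite[III.4]{Demailly}. In that
case, Forn\ae ss-Sibony \cite{FornaessSibony1} replaced $2q-1$ by $2q$. Neither
improvement is possible for $\ddc$-closed currents.

\begin{theorem} \label{th_sharp}
Let $(z,w)$ be the affine coordinates of $\PP^1\times\PP^1$ and let
$u:=\log|w|$.
\begin{enumerate}
\item[{\rm (1)}] Let $\Phi$ be a weight of polynomial growth with
$\int_0^\infty dt/\Phi(t)=\infty$. There is a positive $\ddc$-closed
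$(1,1)$-current $T$ on $\PP^1\times\PP^1$ such that, on $\PP^1\times\C$, the
function $\Phi(|u|)$ is locally integrable with respect to $\|T\|$ but
$\ddc u\wedge T$ is not well defined.
\item[{\rm (2)}] There is a positive $\ddc$-closed $(1,1)$-current $T$ on
$\C^*\times\{|w|<e^{-3}\}$ such that $L(u)\cap\supp(T)$ is a circle but
$\ddc u\wedge T$ is not well defined.
\end{enumerate}
\end{theorem}

In particular, $L\log L$ is not sufficient, even on a projective surface.
Products with $\C^{q-1}$ give examples for every $q$.

By Theorem \ref{th_main}, the product with locally bounded psh functions can be
iterated. Unlike in Bedford-Taylor theory, the result depends on the order of
the factors.

\begin{theorem} \label{th_iterated}
Let $T$ be a positive $\ddc$-closed current of bidimension $(q,q)$, $q\geq2$,
and let $u,v$ be locally bounded psh functions. If $v$ is continuous, then
\begin{equation} \label{eq_commute}
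\ddc v\wedge(\ddc u\wedge T)=\ddc u\wedge(\ddc v\wedge T).
\end{equation}
Without the continuity assumption, this identity fails for some $u$, $v$ and $T$
on a domain of $\C^3$. For the same $T$, there are smooth psh functions
$\phi_n$, decreasing to a locally bounded function, such that
$(\ddc\phi_n)^2\wedge T$ does not converge.
\end{theorem}

As in \cite{DinhSibony2}, we express $\ddc u_n\wedge T$ in terms of the gradient
of $u_n$. In \cite{DinhSibony1}, the gradients converge in $L^2$ with respect to
$T$ because $u_n$ converges uniformly. We prove instead that they converge in
$L^1$. For this we adapt the truncation method of Boccardo-Gallou\"et and
Boccardo-Murat for elliptic equations with measure data
\cite{BoccardoGallouet, BoccardoMurat}. Theorem \ref{th_main} is proved in
Sections \ref{section_gradient}--\ref{section_small}, and the examples are given
in Sections \ref{section_sharp} and \ref{section_iterated}.

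%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Gradient estimates} \label{section_gradient}

This section contains two estimates in bidimension $(1,1)$. We use
$d^c:={i\over2\pi}(\overline\partial-\partial)$ and $\beta:=\ddc\|z\|^2$.
Positivity of currents is understood in the weak sense.

Let $R$ be a positive current of bidimension $(1,1)$ on an open set
$\Omega\subset\C^k$ such that $m:=\ddc R$ is a real measure. Put
$\sigma:=R\wedge\beta$. The coefficients of $R$ have bounded densities with
respect to $\sigma$. So, for real functions $f,g$ of class $\mathcal C^1$, we can
write
$$df\wedge d^cg\wedge R=\langle df,dg\rangle\,\sigma,$$
where $\langle\cdot,\cdot\rangle$ is a bounded measurable field of semi-positive
symmetric forms on the real cotangent spaces. Let $|df|$ be the associated
semi-norm. By the Cauchy-Schwarz inequality,
\begin{equation} \label{eq_mass}
\|df\wedge R\|+\|d^cf\wedge R\|\leq c_k\,|df|\,\sigma .
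\end{equation}
If $f$ is of class $\mathcal C^2$ and $\chi$ is a test function, expanding
$\ddc(\chi f)$ gives
\begin{equation} \label{eq_parts}
\int\chi\,\ddc f\wedge R=\int\chi f\,m-\int f\,\ddc\chi\wedge R
-2\int\langle d\chi,df\rangle\,\sigma .
\end{equation}

Fix a test function $0\leq\chi\leq1$ with support $K\subset\Omega$, and a weight
$\Phi$ such that $J:=\int_0^\infty dt/\Phi(t)$ is finite. Since $\Phi$ is
non-decreasing, $t\leq J\Phi(t)$. Set
$$M(u):=\int_K\Phi(|u|)\,\sigma+\int_K|u|\,|m|.$$
In this section, $c$ denotes constants which depend only on $k$, $\chi$ and $J$.
In particular, they do not depend on $R$.

The first lemma is a weighted form of \cite[Lemmas 2.1 and 2.2]{DinhSibony2}.
A related estimate with a power weight appears in \cite{AlAbdulaali}.

\begin{lemma} \label{lemma_weight}
If $u\leq0$ is a smooth psh function on $\Omega$, then
$$\int\chi^2\ddc u\wedge R+\int\chi^2{|du|^2\over\Phi(|u|)}\,\sigma
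+\int\chi|du|\,\sigma\leq cM(u).$$
\end{lemma}

\begin{proof}
Define $\theta$ on $(-\infty,0]$ by
$$\theta(0)=0,\qquad \theta'(t)=1+\int_{-\infty}^t{ds\over\Phi(|s|)}.$$
Then $1\leq\theta'\leq1+J$, $|\theta(t)|\leq(1+J)|t|$ and
$\theta''(t)=1/\Phi(|t|)$. We have
$\ddc\theta(u)=\theta'(u)\ddc u+\theta''(u)du\wedge d^cu$. So (\ref{eq_parts}),
applied to $\chi^2$ and $\theta(u)$, yields
$$\int\chi^2\ddc u\wedge R+\int\chi^2{|du|^2\over\Phi(|u|)}\,\sigma
\leq cM(u)+4(1+J)\int\chi|d\chi||du|\,\sigma .$$
All these integrals are finite, and
$$4(1+J)\chi|d\chi||du|\leq{\chi^2|du|^2\over2\Phi(|u|)}
+8(1+J)^2|d\chi|^2\Phi(|u|).$$
This bounds the first two integrals in the statement. For the third one, use
$2\chi|du|\leq\chi^2|du|^2/\Phi(|u|)+\Phi(|u|)$ on $K$.
\end{proof}

The second lemma says that two psh functions which are close in measure have
close gradients.

\begin{lemma} \label{lemma_stability}
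Let $u,v\leq0$ be smooth psh functions on $\Omega$ and let $\delta>0$. Put
$M:=M(u)+M(v)$ and $A:=K\cap\{|u-v|>\delta\}$. Then
$$\int\chi|d(u-v)|\,\sigma\leq c\,\delta^{1/2}M
+cM^{1/2}\Big(\int_A\big(\Phi(|u|)+\Phi(|v|)\big)\sigma\Big)^{1/2}.$$
\end{lemma}

\begin{proof}
Let $f:=u-v$. Define $\theta$ on $\R$ by $\theta(0)=0$ and
$\theta'(t)=2\delta\arctan(t/\delta)$. This function is convex and satisfies
$$\theta''\geq1\mbox{ on }[-\delta,\delta],\qquad|\theta'|\leq\pi\delta,\qquad
|\theta(t)|\leq\pi\delta|t|.$$
Since $u$ and $v$ are psh, the total variation of $\ddc f\wedge R$ is at most
$\ddc(u+v)\wedge R$. We deduce from (\ref{eq_parts}) and Lemma
\ref{lemma_weight} that
\begin{align*}
\int_{K\setminus A}\chi^2|df|^2\sigma
&\leq\int\chi^2\ddc\theta(f)\wedge R-\int\chi^2\theta'(f)\,\ddc f\wedge R\\
&\leq c\delta\Big(\int_K|f|\,(|m|+\sigma)+\int\chi|df|\,\sigma
+\int\chi^2\ddc(u+v)\wedge R\Big)\\
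&\leq c\delta M.
\end{align*}
As $\sigma(K)\leq M$, the integral of $\chi|df|$ on $K\setminus A$ is at most
$c\delta^{1/2}M$. On $A$, the Cauchy-Schwarz inequality and Lemma
\ref{lemma_weight} give
$$\int_A\chi|du|\,\sigma\leq cM^{1/2}\Big(\int_A\Phi(|u|)\,\sigma\Big)^{1/2}.$$
The same holds for $v$, and we add the three estimates.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Integrable potentials} \label{section_integrable}

We now construct the product under condition (a). Let $T$ be a positive current
of bidimension $(q,q)$ on $\Omega$ with $\ddc T$ of order zero. For smooth $u$,
the Leibniz rule gives the following identity, used in
\cite{DinhSibony1, DinhSibony2}. It holds for any current of even degree:
\begin{equation} \label{eq_ddc}
\ddc u\wedge T=u\,\ddc T-\ddc(uT)+d(d^cu\wedge T)-d^c(du\wedge T).
\end{equation}

Let $\lambda$ be the Euclidean volume form of $\C^{q-1}$, with $\lambda=1$ if
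$q=1$. For a linear map $\pi:\C^k\to\C^{q-1}$, put
$$R_\pi:=T\wedge\pi^*(\lambda).$$
Section \ref{section_gradient} applies to $R_\pi$. The associated measures
$\sigma$ and $|m|$ are bounded by constant multiples of $\|T\|$ and
$\|\ddc T\|$. The forms $\pi^*(\lambda)$ span the space of constant
$(q-1,q-1)$-forms, and by continuity this remains true when $\pi$ is restricted to
a dense set of linear maps. Hence, to prove that $du_n\wedge T$,
$d^cu_n\wedge T$ or $\ddc u_n\wedge T$ converges, it suffices to do so with $T$
replaced by finitely many such $R_\pi$.

\begin{proposition} \label{prop_convergence}
Let $\Phi$ be a weight with $\int_0^\infty dt/\Phi(t)<\infty$. Let $H\geq0$ be a
Borel function such that $\Phi(H)\|T\|$ and $H\|\ddc T\|$ are locally finite.
Let $u_n$ be smooth psh functions on $\Omega$, with $-H\leq u_n\leq0$, which
converge to a function $u$ almost everywhere for $\|T\|+\|\ddc T\|$. Then
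$du_n\wedge T$ and $d^cu_n\wedge T$ converge locally in the mass norm, and
$\ddc u_n\wedge T$ converges weakly. The limits are the same for all such
sequences converging to $u$.
\end{proposition}

\begin{proof}
We apply Lemma \ref{lemma_stability} to $R_\pi$, $u_n$ and $u_l$. The numbers
$M(u_n)$ are bounded. Fix $\delta>0$. Since $u$ is finite $\sigma$-almost
everywhere, the characteristic function of $\{|u_n-u_l|>\delta\}$ tends to 0
$\sigma$-almost everywhere when $n,l\to\infty$. Moreover,
$\Phi(|u_n|)\leq\Phi(H)$. By dominated convergence,
$$\limsup_{n,l\to\infty}\int\chi|d(u_n-u_l)|\,\sigma\leq C\delta^{1/2}$$
with $C$ independent of $\delta$. So the left hand side is zero. By
(\ref{eq_mass}), $du_n\wedge R_\pi$ and $d^cu_n\wedge R_\pi$ are locally Cauchy
sequences for the mass norm. The same is then true with $T$ in place of $R_\pi$.

We also have $u_nT\to uT$ and $u_n\ddc T\to u\,\ddc T$ by dominated convergence.
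So (\ref{eq_ddc}) shows that $\ddc u_n\wedge T$ converges. For the last
assertion, apply the result to a sequence obtained by interlacing two given ones.
\end{proof}

Assume now that $u$ is as in Theorem \ref{th_main}(a) and that smooth psh
functions $u_n$ decrease to $u$. Locally, we subtract a constant $C\geq0$ from
all these functions so that $u_1\leq0$, and we replace $\Phi(t)$ by
$\Phi(\max(t-C,0))$. Proposition \ref{prop_convergence}, with $H=|u|$, shows that
$\ddc u\wedge T$ is well defined. It also defines currents $du\wedge T$ and
$d^cu\wedge T$ of order zero, for which (\ref{eq_ddc}) holds. This applies in
particular to all locally bounded $u$.

\begin{proof}[Proof of Corollary \ref{cor_main}]
Write $S=\alpha+\ddc\varphi$ with $\alpha$ smooth and closed and $\varphi$
bounded quasi-psh. Locally $\alpha=\ddc h$ with $h$ smooth, and $u:=\varphi+h$ is
psh. Put $S\wedge T:=\ddc u\wedge T$ and
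$d\varphi\wedge T:=du\wedge T-dh\wedge T$, and define $d^c\varphi\wedge T$ in the
same way. Two choices of $h$ differ by a pluriharmonic function, which can be
added to the approximants of $u$. So these currents are globally defined. The
current $S\wedge T$ is locally a limit of positive $\ddc$-closed currents, hence
has both properties. By (\ref{eq_ddc}),
$$S\wedge T-\alpha\wedge T=-\ddc(\varphi T)+d(d^c\varphi\wedge T)
-d^c(d\varphi\wedge T).$$
The right hand side belongs to ${\rm Im}\,\partial+{\rm Im}\,\overline\partial$,
so its Aeppli class is zero.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Small unbounded loci} \label{section_small}

We turn to condition (b), where no integrability of $u$ with respect to $\|T\|$
is assumed. We work near a point $a$ of $\Omega\subset\C^k$, with smooth psh
functions $u_n\leq0$ decreasing to $u$. Put $E:=L(u)\cap\supp(T)$. By Section
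\ref{section_integrable}, the product is well defined on $\Omega\setminus E$.

We use the following consequence of Eilenberg's inequality
\cite[2.10.25]{Federer}: a set of zero $\Hc^{N+1}$ measure meets almost every
fiber of a locally Lipschitz map to $\R^N$ in a set of zero $\Hc^1$ measure.
Thus, for each linear map $\pi:\C^k\to\C^{q-1}$, there is a Borel set
$Z\subset\C^{q-1}$ of zero Lebesgue measure such that
\begin{equation} \label{eq_fiber}
\Hc^1\big(E\cap\pi^{-1}(b)\big)=0\quad\mbox{for }b\notin Z.
\end{equation}
For almost every $\pi$ we can also assume that $\pi(a)\notin Z$, as in
\cite{Shiffman}. Indeed, let $N$ be the real dimension of the space of maps
$\pi$. The set of pairs $(x,\pi)$ with $x\in E\setminus\{a\}$ and
$\pi(x)=\pi(a)$ is locally diffeomorphic to $E\times\R^{N-2q+2}$. It has zero
$\Hc^{N+1}$ measure, and we apply the above fact to $(x,\pi)\mapsto\pi$.

Fix such a map $\pi$. Let $R:=R_\pi$, let $\sigma$ and $m$ be the associated
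measures, and put $\mu_n:=\ddc u_n\wedge R$. We have to show that $\mu_n$
converges near $a$ to a limit independent of $(u_n)$. When $q=1$, the space
$\C^{q-1}$ is a point and $Z$ is empty.

The next lemma belongs to the theory of $\C$-flat currents \cite{Bassanelli}.
We include a direct proof.

\begin{lemma} \label{lemma_null}
The measures $\sigma$ and $|m|$ have no mass on $\pi^{-1}(Z)$.
\end{lemma}

\begin{proof}
We can assume $q\geq2$. Let $S$ be either $T\wedge\beta$ or $\ddc T$. It has
bidimension $(q-1,q-1)$, and both $S$ and $\ddc S$ have order zero. For a test
function $\chi$, the current $f:=\pi_*(\chi S)$ is a distribution with compact
support on $\C^{q-1}$. By (\ref{eq_ddc}) applied to $\chi$ and $S$, the Laplacian
$\Delta f$ is a sum of compactly supported measures and of first derivatives of
such measures. Now $f$ is the convolution of $\Delta f$ with the Newton kernel.
This kernel and its gradient are locally integrable, so $f$ is an integrable
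function. Hence
$$\int_{\pi^{-1}(Z)}\chi\,S\wedge\pi^*(\lambda)=\int_Zf\lambda=0.$$
Since $\chi$ is arbitrary, the restriction of $S\wedge\pi^*(\lambda)$ to
$\pi^{-1}(Z)$ is zero.
\end{proof}

\begin{definition} \rm
A {\it box} is a set $W\cap\pi^{-1}(B)$, where $W\Subset\Omega$ and
$B\subset\C^{q-1}$ are open and $E\cap\partial W\cap\pi^{-1}(B)=\varnothing$.
\end{definition}

A finite intersection of boxes is a box. Every point $x$ with $\pi(x)\notin Z$
has a basis of neighbourhoods which are boxes. Indeed, by (\ref{eq_fiber}), there
are arbitrarily small balls $W$ of center $x$ whose boundary does not meet
$E\cap\pi^{-1}(\pi(x))$. We then take for $B$ the complement of the compact set
$\pi(E\cap\partial W)$.

If $W\cap\pi^{-1}(B)$ is a box and $B'\Subset B$ is open, the set
$E':=E\cap W\cap\pi^{-1}(\overline{B'})$ is compact.

\begin{lemma} \label{lemma_box}
Let $\chi\geq0$ be a test function on $W$, equal to $1$ near $E'$. There is a
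finite real measure $\nu$, independent of $(u_n)$ and absolutely continuous with
respect to $\sigma+|m|$, such that for every test function $\rho$ on $B'$
$$\lim_{n\to\infty}\int\chi\,(\rho\circ\pi)\,\mu_n=\int(\rho\circ\pi)\,\nu .$$
\end{lemma}

\begin{proof}
Apply (\ref{eq_parts}) to the test function $\chi\,(\rho\circ\pi)$. The
derivatives of $\rho$ do not contribute, because $\lambda$ has maximal degree.
We get
\begin{equation} \label{eq_box}
\int\chi\,(\rho\circ\pi)\,\mu_n=\int(\rho\circ\pi)\big[\chi u_nm
-u_n\ddc\chi\wedge R-2\,d\chi\wedge d^cu_n\wedge R\big].
\end{equation}
The first measure in the brackets converges in mass to $\chi um$, since $u$ is
locally integrable with respect to $\|\ddc T\|$. In (\ref{eq_box}), the other two
can be restricted to the compact set
$\supp(d\chi)\cap\supp(T)\cap\pi^{-1}(\overline{B'})$. This set does not meet
$L(u)$, so $u$ is bounded near it. By Proposition \ref{prop_convergence}, these
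restrictions converge in mass to limits independent of $(u_n)$. Finally,
convergence in mass preserves absolute continuity with respect to $\sigma+|m|$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{th_main}]
Apply Lemma \ref{lemma_box} to a box containing $a$, with $\pi(a)\in B'$. We
choose $\chi$ equal to 1 also on an open neighbourhood $U$ of $a$ such that
$\pi(U)\Subset B'$. Taking $\rho\geq0$ equal to 1 on $\pi(U)$, we see that
$\mu_n(U)$ is bounded. If $\mu$ is a limit value of $\mu_n$ on $U$, the same
lemma gives $\pi_*(\mu)\leq\pi_*(|\nu|)$ on $B'$. By Lemma \ref{lemma_null},
$\mu$ has no mass on $\pi^{-1}(Z)$.

Let $\mu'$ be another limit value on $U$, possibly for another sequence $(u_n)$.
The measure $\mu-\mu'$ is supported on $E$. Consider any box
$W\cap\pi^{-1}(B)$ with $W\Subset U$, and let $B'$, $\chi$, $\rho$ be as in Lemma
\ref{lemma_box}. On $E\cap\pi^{-1}(B')$, the function $\chi$ is the
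characteristic function of $W$. Therefore
$$\int_W(\rho\circ\pi)\,(\mu-\mu')=\int\chi\,(\rho\circ\pi)\,(\mu-\mu')=0.$$
Letting $B'$ increase to $B$ and $\rho$ to the characteristic function of $B$, we
find that $\mu$ and $\mu'$ give the same mass to the box. By inclusion-exclusion
they agree on finite unions of such boxes, hence on countable unions. Any open
set $O\subset U$ contains a countable union of such boxes which covers
$O\setminus\pi^{-1}(Z)$. So $\mu(O)=\mu'(O)$, and $\mu=\mu'$. This proves that
the product is well defined under condition (b).

In both cases (a) and (b), positivity and $\ddc$-closedness pass to the limit.
It remains to consider arbitrary psh functions $u_n$ decreasing to $u$. They
satisfy the hypotheses of the theorem since $u\leq u_n\leq u_1$. Fix a test form
$\psi$ supported in a small coordinate ball. Let $\widetilde u_n$ be the standard
regularization of $u_n$ by convolution at scale $\epsilon_n$. If $\epsilon_n$
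decreases to 0 fast enough, then
$$\big|\langle\ddc\widetilde u_n\wedge T-\ddc u_n\wedge T,\psi\rangle\big|
\leq1/n.$$
The smooth psh functions $\widetilde u_n$ decrease to $u$. Hence
$\langle\ddc u_n\wedge T,\psi\rangle$ converges to
$\langle\ddc u\wedge T,\psi\rangle$.
\end{proof}

\begin{remark} \rm
If $\ddc T\geq0$ and (b) holds, then $u$ is automatically locally integrable with
respect to $\|\ddc T\|$. Indeed, for $\rho\geq0$, identity (\ref{eq_box}) bounds
$\int\chi(\rho\circ\pi)|u_n|\,m$ by its last two terms, and the proof of their
convergence did not use this integrability. For general $T$ the hypothesis cannot
be omitted, as shown by $T=-\log|z|$ and $u=\log|z|$ on the unit disc, see
\cite{AlAbdulaali}.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Sharpness of the conditions} \label{section_sharp}

Here we prove Theorem \ref{th_sharp}. If $\alpha$ is a real current of degree 1,
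the $(1,1)$-part $(d\alpha)^{1,1}$ of $d\alpha$ is $\ddc$-closed. As in the
representation of $\ddc$-closed currents in \cite{FornaessSibony2}, our examples
are sums of such a term and of a closed current. We choose $\alpha$ so that the
slices of $T$ by the lines $\{w={\rm const}\}$ oscillate when $w\to0$.

Write $w=e^{-t-is}$, so that $u=-t$. Let $\theta$ be a smooth convex function
with $\theta(x)=0$ for $x\leq-1$ and $\theta(x)=x$ for $x\geq1$. If $t_n$
increases to infinity, then
\begin{equation} \label{eq_approx}
u_n:=\theta(t_n-t)-t_n
\end{equation}
are smooth psh functions decreasing to $u$. On the $w$-plane, $\ddc u_n$ is a
probability measure supported on $\{|t-t_n|\leq1\}$. The terms of $T$ which
contain $dw$ or $d\overline w$ do not contribute to $\ddc u_n\wedge T$.

\begin{proof}[Proof of Theorem \ref{th_sharp}(1)]
For $t\geq0$, put
$$I(t):=1+\int_0^t{d\tau\over\Phi(\tau)},\qquad\gamma(t):=\sin\log I(t),$$
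and put $\gamma(t):=0$ for $t\leq0$. Since $I(t)\to\infty$, there are $t_n$
increasing to infinity with $\gamma(t_n)=(-1)^n$. We have
$|\gamma'|\leq1/(\Phi I)$. So $\gamma'(t)\to0$ and
\begin{equation} \label{eq_energy}
\int_0^\infty\Phi\,\gamma'^2\,dt\leq\int_0^\infty{I'\over I^2}\,dt=1.
\end{equation}
The bounded function $g(w):=\gamma(t)$ satisfies
$dg\wedge d^cg=(2\pi)^{-1}\gamma'^2dt\wedge ds$. It therefore belongs to the
Sobolev space $W^{1,2}(\PP^1)$.

Let $\omega$ be the Fubini-Study form in the variable $z$. Choose a smooth
non-constant real function $\psi(z)$ on $\PP^1$ such that
$\pm\ddc\psi\leq\omega/2$ and $d\psi\wedge d^c\psi\leq\omega$. Define
$$T:=\omega+dg\wedge d^cg+\big(d(g\,d^c\psi)\big)^{1,1}.$$
The first two terms are pull-backs of measures on the factors, so they are
closed, and $T$ is $\ddc$-closed. Its coefficients are integrable, and
$$T=\Big(\omega+g\,\ddc\psi-{1\over4}d\psi\wedge d^c\psi\Big)
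+d\Big(g+{\psi\over2}\Big)\wedge d^c\Big(g+{\psi\over2}\Big).$$
Hence $0\leq T\leq2\omega+2\,dg\wedge d^cg$. By (\ref{eq_energy}) and the
polynomial growth of $\Phi$, the function $\Phi(|u|)$ is locally integrable with
respect to $\|T\|$ on $\PP^1\times\C$.

With $u_n$ as in (\ref{eq_approx}), we have
$\ddc u_n\wedge T=(\omega+g\,\ddc\psi)\wedge\ddc u_n$. Since $\gamma'\to0$, this
tends to the measure $\omega+\ddc\psi$ on the line $\{w=0\}$ along even $n$, and
to $\omega-\ddc\psi$ along odd $n$. These two limits are different.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_sharp}(2)]
Write $z=e^{x+iy}$. For $t>3$, put
$$\epsilon:={1\over\log t},\qquad h:={1\over t\log t},\qquad
\gamma:=\sin\log\log t,\qquad r:={x\over\epsilon}.$$
The function $\epsilon$ is convex, and
\begin{equation} \label{eq_slow}
|\epsilon'|=\epsilon h\leq h,\qquad|\gamma'|\leq h,\qquad-h'\geq h^2/\epsilon .
\end{equation}
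Set $\xi:=\epsilon\,dr=dx-r\epsilon'dt$ and $\eta:=dy-r\epsilon'ds$. Then
$\xi+i\eta$ and $dt+i\,ds$ form a basis of $(1,0)$-forms on $\{w\neq0\}$.

Let $G$ be a smooth convex function on $\R$ with $G(r)=|r|$ for $|r|\geq1$ and
$G''\geq1$ on $[-1/2,1/2]$. The function $G-rG'$ vanishes for $|r|\geq1$ and has
derivative $-rG''$, so it is non-negative. On $\{w\neq0\}$ we have
$$T_0:=2\pi\,\ddc\big(\epsilon G(r)\big)
={G''\over\epsilon}\,\xi\wedge\eta+(G-rG')\epsilon''\,dt\wedge ds\geq0.$$
The function $\epsilon G(r)$ extends continuously to $\{w=0\}$, with value $|x|$.
The extension is psh, so $T_0$ extends to a positive closed current.

Choose a non-zero smooth function $0\leq A\leq1$ with compact support in
$(-1/2,1/2)$ and a constant $0<\delta\leq1/2$. Define
$$\alpha:=\delta A(r)^2\big(\gamma\sin y\,dr-h\,ds\big).$$
This form is locally integrable across $\{w=0\}$. Indeed,
$dr=dx/\epsilon+rh\,dt$, the coefficients of $dt$ and $ds$ are $O(1/|w|)$, and
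$\int A(x/\epsilon)^2dx/\epsilon\leq1$. So $T:=T_0+(d\alpha)^{1,1}$ is a
$\ddc$-closed current on $\C^*\times\{|w|<e^{-3}\}$. It is supported in the
closure of $\{|x|\leq\epsilon\}$, which meets $\{w=0\}$ along the circle $|z|=1$.

We check that $T$ is positive for $\delta$ small. On $\{w\neq0\}$, it is the sum
of $(G-rG')\epsilon''dt\wedge ds$ and of the $(1,1)$-part of
\begin{equation} \label{eq_form}
a\,\xi\wedge\eta+b\,dt\wedge ds+c_1\,dt\wedge\xi+c_2\,\xi\wedge ds,
\end{equation}
where
\begin{align*}
a&=\epsilon^{-1}\big(G''-\delta\gamma A^2\cos y\big),&
b&=-\delta h'A^2,\\
c_1&=\delta\epsilon^{-1}\gamma'A^2\sin y,&
c_2&=-\delta\epsilon^{-1}\big(\gamma A^2r\epsilon'\cos y+2hAA'\big).
\end{align*}
The $(1,1)$-part of (\ref{eq_form}) is positive when $a,b\geq0$ and
$c_1^2+c_2^2\leq4ab$. This is clear where $A=0$. Elsewhere $a\geq1/(2\epsilon)$,
and (\ref{eq_slow}) gives
$$4ab\geq2\delta\,{h^2A^2\over\epsilon^2},\qquad
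c_1^2+c_2^2\leq\delta^2\big(1+(1+2\|A'\|_\infty)^2\big){h^2A^2\over\epsilon^2}.$$
So we can fix $\delta$ such that $T\geq0$ on $\{w\neq0\}$.

Let $\phi$ be a test 2-form. On the hypersurface $\{t=\tau\}$, its coefficient of
$dy\wedge ds$ is $O(e^{-\tau})$ and its coefficient of $dx\wedge dy$ is bounded.
Therefore
$$\int_{\{t=\tau\}}\alpha\wedge\phi=O\big(e^{-\tau}+h(\tau)\big),$$
which tends to 0 when $\tau\to\infty$. By Stokes' formula, the current $d\alpha$
is the limit of its restrictions to $\{t<\tau\}$. Since $T_0$ is positive, it
follows that $T$ is positive across $\{w=0\}$.

Finally, choose $t_n$ increasing to infinity with $\gamma(t_n)=(-1)^n$, and $u_n$
as in (\ref{eq_approx}). Then
$$\ddc u_n\wedge T=\big(G''(r)-\delta\gamma A(r)^2\cos y\big)\,
dr\wedge dy\wedge\ddc u_n.$$
Along even and odd $n$, this tends respectively to the measures
$\big(2\mp\delta\|A\|_{L^2}^2\cos y\big)dy$ on the circle $\{|z|=1,\ w=0\}$.
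They are different, and each of them has the whole circle as support.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Iterated products} \label{section_iterated}

This section is devoted to Theorem \ref{th_iterated}. Let $u_n$ and $v_l$ be
smooth psh functions decreasing to $u$ and $v$ on an open set. For a test form
$\psi$ on this set, put
$$a_{n,l}:=\langle\ddc u_n\wedge\ddc v_l\wedge T,\psi\rangle.$$
By Theorem \ref{th_main}, the left and right hand sides of (\ref{eq_commute}),
evaluated on $\psi$, are $\lim_l\lim_na_{n,l}$ and $\lim_n\lim_la_{n,l}$.

Assume first that $v$ is continuous. Then $v_l\to v$ locally uniformly, and
locally we can assume $v_l\leq0$. The currents $S_n:=\ddc u_n\wedge T$ are
positive and $\ddc$-closed, with locally uniformly bounded masses. Apply Lemma
\ref{lemma_stability} to $v_l$, $v_{l'}$ and to the currents of bidimension
$(1,1)$ associated with $S_n$ as in Section \ref{section_integrable}. For a given
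$\delta$, the set $A$ is empty when $l,l'$ are large, and $M$ is bounded
independently of $n,l,l'$. By (\ref{eq_mass}) and (\ref{eq_ddc}), the numbers
$a_{n,l}$ converge when $l\to\infty$, uniformly in $n$. So the two limits can be
exchanged, and (\ref{eq_commute}) holds.

For the counter-example we need a psh function which jumps at the boundary of a
holomorphic disc. We use a lacunary series, a classical way of producing
pluripolar graphs, see e.g. \cite{LevenbergMartinPoletsky}. Let $\D$ be the unit
disc. For $\zeta\in\overline\D$, put
$$g(\zeta):=\sum_{j\geq1}4^{-j}\zeta^{j!},\qquad f(\zeta):=(\zeta,g(\zeta)),$$
and let $\Gamma:=f(\partial\D)$. Note that $|g|\leq1/3$.

\begin{lemma} \label{lemma_jump}
There is a psh function $\varphi$ on $\C^2$ such that $\varphi=-\infty$ on
$f(\D)$ and $\varphi\geq1$ on $\Gamma$.
\end{lemma}

\begin{proof}
Let $g_j$ be the sum of the first $j$ terms of $g$. Define
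$$\varphi(z,w):=C+\sum_{j\geq1}{1\over j^2\,j!}\log|w-g_j(z)|.$$
The $j$-th term is at most $j^{-2}\big(\log(1+|w|)+\log^+|z|\big)$. So $\varphi$
is psh or identically $-\infty$. For $|z|=1$ we have
$|g-g_j|\geq4^{-j-1}(1-1/3)\geq4^{-j-2}$. Hence $\varphi\geq1$ on $\Gamma$ if the
constant $C$ is large. For $|z|<1$ we have $|g-g_j|\leq|z|^{(j+1)!}$. The $j$-th
term at $f(z)$ is then at most $(j+1)j^{-2}\log|z|$, and the series diverges to
$-\infty$.
\end{proof}

Let $F:\overline\D\to\C^2$ be continuous, and holomorphic on $\D$. Following
\cite{DuvalSibony}, define its Green current by
$$\langle G_F,\phi\rangle:=\int_\D\log{1\over|\zeta|}\,F^*(\phi).$$
It is positive, of bidimension $(1,1)$, and carried by $F(\D)$. By Jensen's
formula, its mass is bounded in terms of $\sup\|F\|$, and
$\ddc G_F=F_*(\ell)-\delta_{F(0)}$, where $\ell$ is the normalized length on
$\partial\D$.

Let $\nu:=f_*(\ell)$. We cancel this part of $\ddc G_f$ by attaching a vertical
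disc $f_a(\zeta):=a+(0,2\zeta)$ at each point $a$ of $\Gamma$. Define
$$T_1:=G_f,\qquad T_2:=\int G_{f_a}\,d\nu(a).$$
These are positive currents with compact support in $\C^2$. We have
$\ddc T_1=\nu-\delta_0$ and $\ddc T_2=\nu'-\nu$, where $\nu'$ is a probability
measure supported in $\{|w|\geq5/3\}$. So $T_1+T_2$ is $\ddc$-closed on the
domain $\Omega:=\C^*\times\D$, which contains $\Gamma$.

\begin{proof}[End of the proof of Theorem \ref{th_iterated}]
Let $p:\Omega\times\C\to\Omega$ be the projection and let $\tau$ be the last
coordinate. Define
$$T:=p^*(T_1+T_2),\qquad u:=\max(\varphi,0),\qquad
v:=\max(\varphi+|\tau|^2,0).$$
The current $T$ is positive and $\ddc$-closed, and $u,v$ are locally bounded psh
functions. We regard $u$ also as a function on $\C^2$. Take for $u_n$ and $v_l$
regularizations by convolution on $\C^2$ and $\C^3$ respectively.

By Theorem \ref{th_main}, the positive measures $\mu_i:=\ddc u\wedge T_i$ are
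well defined on $\C^2$. They are supported in $\{\varphi\geq0\}$, because $u$
vanishes on the open set $\{\varphi<0\}$. In particular, $\mu_1$ is supported on
$\Gamma$. Its mass is
\begin{equation} \label{eq_jump}
\lim_{n\to\infty}\int u_n\,\ddc T_1=\int u\,d\nu-u(0)\geq1.
\end{equation}

Let $\chi\geq0$ be a test function on $\Omega$, equal to 1 on $\Gamma$. Let
$\rho(\tau)\geq0$ be a radial test function on $\C$, non-increasing in $|\tau|$,
such that $\int\rho\,\ddc|\tau|^2=1$. We take $\psi:=\chi\rho$. For
$a\in\Omega$, put
$$V(a):=\int_\C v(a,\cdot)\,\ddc\rho=\int_\C\rho\,\ddc v(a,\cdot).$$
Then $V=1$ on $\{\varphi\geq0\}$ and $V=0$ on $\{\varphi=-\infty\}$. If
$\varphi(a)=-r^2$ with $r>0$, the measure $\ddc v(a,\cdot)$ is obtained from
$\ddc|\tau|^2$ by moving the mass of the disc $\{|\tau|<r\}$ to its boundary.
Hence $0\leq V\leq1$ everywhere.

For a positive measure $\mu$ on $\Omega$, the current $p^*(\mu)$ is closed, so
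$\ddc v\wedge p^*(\mu)=\ddc(v\,p^*(\mu))$ and
\begin{equation} \label{eq_slice}
\langle\ddc v\wedge p^*(\mu),\psi\rangle=\int\chi V\,d\mu .
\end{equation}
We have $\ddc u\wedge T=p^*(\mu_1+\mu_2)$. By (\ref{eq_jump}) and
(\ref{eq_slice}),
$$\lim_l\lim_na_{n,l}=\int\chi\,d\mu_1+\int\chi\,d\mu_2\geq1+\int\chi\,d\mu_2.$$
Now apply (\ref{eq_slice}) to $\mu=\ddc u_n\wedge(T_1+T_2)$. The function $u_n$
is smooth and $T_1$ is carried by $f(\D)$, where $V=0$. Therefore
$$\lim_la_{n,l}=\int\chi V\,\ddc u_n\wedge T_2\leq\int\chi\,\ddc u_n\wedge T_2,$$
and so
$$\lim_n\lim_la_{n,l}\leq\int\chi\,d\mu_2.$$
Thus (\ref{eq_commute}) fails.

Since the two iterated limits differ, there are increasing sequences $n_j$ and
$l_j$ such that $a_{n_j,l_j}$ tends to one of them along even $j$ and to the
other along odd $j$. We have
$$2\,\ddc u_n\wedge\ddc v_l=\big(\ddc(u_n+v_l)\big)^2-(\ddc u_n)^2-(\ddc v_l)^2.$$
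Hence one of the three decreasing sequences $u_{n_j}$, $v_{l_j}$ and
$u_{n_j}+v_{l_j}$ satisfies the last assertion of the theorem.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
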